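\documentclass[prl,amsmath,amssymb,nofootinbib,onecolumn]{revtex4-1}

\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Corrected pinning exponents for the two principal fronts between a hexagonal pattern and a uniform state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Near onset, a front between hexagons and a uniform state is pinned over a parameter range of order $e^{-S/\eps}$, where $\eps$ measures the pattern amplitude. The exponent $S$ is set by the complex singularities of the front envelope. Its accepted values are $4.69$ for the [10] orientation and $8.06$ for the [11] orientation. In this letter, we show that the [11] envelope has a branch point that was overlooked. Its exponent is exactly a hyperelliptic integral, approximately $3.44$. We also prove that the [10] exponent exceeds $3.45$, so that the accepted order of the two exponents is reversed. For the Swift--Hohenberg equation, we construct both families of stationary fronts and prove the corresponding upper bounds on their pinning ranges. That these bounds are attained remains a prediction of formal asymptotics.
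\end{abstract}
\maketitle

A front between a periodic pattern and a uniform state can remain at rest over a whole interval of a control parameter, because it is trapped by the pattern that it bounds \cite{Pomeau,Bensimon}. This pinning sustains localized patterns in fluids, optical cavities and elastic structures \cite{Review}. Near onset, the front is much wider than a wavelength and the interval is exponentially small. In one dimension, the envelope of the front is known explicitly, and the interval has been calculated by asymptotics beyond all orders \cite{KC06,CK09,Dean11}. The same technique describes the effect of front orientation on discrete lattices \cite{Dean15}.

For hexagons in the plane, the envelope obeys three coupled equations \cite{Malomed} and less is known. Pinning forces have been estimated from leading-order profiles \cite{Boyer,Huang}, and pinning ranges have been computed numerically \cite{Lloyd08,Lloyd21}. The existence theorems of \cite{Doelman,Hilder} concern moving fronts. The reference analytical result is that of Kozyreff and Chapman \cite{KC13}. They found that the pinning range behaves as
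\begin{equation}
\delta\nu\propto e^{-S/\eps},\qquad S=\Delta k\,|\im X_0|,
\label{law}
\end{equation}
where $\Delta k$ is the length of the shortest reciprocal lattice vector normal to the front, and $X_0$ is the singularity of the envelope closest to the real axis of the slow variable $X=\eps x$. Under an assumption on the inverse function of the envelope, they then obtained $\im X_0=\pi/\lambda\approx1.5\pi$, with $\lambda$ the rate of approach to the hexagons. This gives $S_{10}\approx4.69$ and $S_{11}\approx8.06$ for the two principal orientations, so that the [10] front would be by far the more strongly pinned. Later accounts quote this law \cite{Review,Lloyd21}.

We will show that this value of $\im X_0$ fails for the [11] front, and that in fact
\begin{equation}
3.43<S_{11}<3.449,\qquad S_{10}>3.45 .
\label{main}
\end{equation}
The first exponent is obtained in closed form. The second is bounded by an energy method that needs no explicit profile. These results are rigorous, and they apply to every model with the amplitude equations of \cite{KC13}, including the optical cavity studied there. We will also prove the upper bound in (\ref{law}), with any exponent smaller than $S$, for the Swift--Hohenberg equation
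\begin{equation}
\partial_tu=-\eps^2u-(1+\nabla^2)^2u+su^2-u^3 .
\label{SH}
\end{equation}
We do not prove the matching lower bound on $\delta\nu$. All decimal numbers below come from evaluating elementary expressions, and no simulation is used.

Let us first fix the notation. With $u=\sqrt{2/15}\,\eps U$ and $s=\sqrt{135/8}\,\eps\nu$, steady states of (\ref{SH}) satisfy
\begin{equation}
\eps^{-2}(1+\nabla^2)^2U+U-\tfrac32\nu U^2+\tfrac2{15}U^3=0 .
\label{steady}
\end{equation}
The front is normal to the $x$ axis, and the two orientations are
\begin{align*}
[10]:&\quad \ve k_1=(1,0),\quad \ve k_{2,3}=(-\tfrac12,\pm\tfrac{\sqrt3}2),\quad \Delta k=1,\\
[11]:&\quad \ve k_1=(0,1),\quad \ve k_{2,3}=(\pm\tfrac{\sqrt3}2,-\tfrac12),\quad \Delta k=\sqrt3 .
\end{align*}
Writing $U\sim\sum_jA_j(\xi)e^{\ii\ve k_j\cdot\ve x}+\text{c.c.}$ with $\xi=\Delta k\,X$, one finds
\begin{equation}
l_j^2A_j''=A_j\left(1+\tfrac25|A_j|^2+\tfrac45|A_m|^2+\tfrac45|A_n|^2\right)-3\nu\bar A_m\bar A_n ,
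\label{GL}
\end{equation}
where $\{j,m,n\}=\{1,2,3\}$ and $l_j=2\Delta k\,k_{j,x}$. Thus $(l_1,l_2,l_3)$ is $(2,-1,-1)$ for [10] and $(0,3,-3)$ for [11]. These are the equations of \cite{KC13}, with the amplitudes and $\nu$ rescaled by constants. Fronts occur at $\nu=1$, with real amplitudes $A_1=w$ and $A_2=A_3=A$ that increase from $0$ to $1$. They obey
\begin{gather}
l_1^2w''=W_w,\qquad 2l_2^2A''=W_A,\qquad \tfrac12l_1^2w'^2+l_2^2A'^2=W,
\label{ODE}\\
W(w,A)=\tfrac12w^2+\tfrac1{10}w^4+\left(1-3w+\tfrac45w^2\right)A^2+\tfrac35A^4 .
\label{W}
\end{gather}
In these units, $S$ is the half-width of the largest strip $|\im\xi|<S$ in which $w$ and $A$ are holomorphic. In any narrower strip, the front approaches its end states uniformly and exponentially. This follows from its behavior on the real axis, by Gronwall's inequality on vertical segments.

We start with the [11] front. Since $l_1=0$, the first equation in (\ref{ODE}) is algebraic. It gives
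\[
A^2=\frac w3\,\frac{1+\frac25w^2}{1-\frac8{15}w},\qquad
\frac{\dd A^2}{\dd w}=\frac{Q(w)}{3(1-\frac8{15}w)^2},\qquad
W=\frac{w(1-w)^2P(w)}{3(1-\frac8{15}w)^2},
\]
where
\[
Q=1+\tfrac65w^2-\tfrac{32}{75}w^3,\qquad P=1+\tfrac16w+\tfrac8{15}w^2-\tfrac4{75}w^3 .
\]
The first integral $9A'^2=W$ then becomes
\begin{equation}
\frac{\dd\xi}{\dd w}=\frac32\,\frac{Q(w)}{w(1-w)\sqrt{R(w)}},\qquad
R=\left(1-\tfrac8{15}w\right)\left(1+\tfrac25w^2\right)P .
\label{quad}
\end{equation}
The zeros of $P$ are $w_P\approx10.4695$ and $-0.2348\pm1.3175\ii$. Those of $Q$ are $w_Q\approx3.06241$, $w_*$ and $\bar w_*$, with
\[
w_*=\alpha_*+\ii\omega_*\approx-0.124955+0.865861\,\ii .
\]
The function $\xi(w)$ is regular at $w_*$, but its derivative vanishes there. Hence the inverse function has a square-root branch point at $\xi_*=\xi(w_*)$, at finite amplitude. The argument of \cite{KC13} follows the amplitude to infinity along the real axis and cannot detect such a point. Its height is
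\begin{equation}
S_*=\im\xi_*=\frac32\left[\arg w_*+\im\int_0^{w_*}\left(\frac{Q}{(1-w)\sqrt R}-1\right)\frac{\dd w}w\right],
\label{Sstar}
\end{equation}
where the path is a straight segment.

To evaluate (\ref{Sstar}), expand $R^{-1/2}=\sum c_nw^n$. The coefficients $c_0,\dots,c_8$ are
\[
1,\ \ 0.18333,\ \ {-0.37181},\ \ 0.02540,\ \ 0.19603,\ \ {-0.03369},\ \ {-0.08016},\ \ 0.03448,\ \ 0.03251 .
\]
With these nine terms the integral is elementary, and (\ref{Sstar}) gives $\frac32(1.7141+0.5802)\approx3.4415$. The complex zeros of $P$ have modulus larger than $1.338$, so the series is majorized by
\[
(1-w/1.338)^{-1}\left[(1-\tfrac8{15}w)(1-\tfrac25w^2)(1-w/w_P)\right]^{-1/2}.
\]
Evaluating the second factor at $w=1.338$ yields $|c_n|\le3.76\times1.338^{-n}$. On the segment $w=tw_*$, the factorization of $Q$ shows that $|Q/(1-w)|\le1-t^2$. The neglected terms therefore contribute at most
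\[
3\times3.76\sum_{n\ge9}\frac{0.654^n}{n(n+2)}<0.0073,
\]
and $3.43<S_*<3.449$.

We must check that $\xi_*$ lies on the physical sheet and that no singularity is closer. Consider the half-strip
\[
\Omega=\{w:\ 0<\im w<\omega_*,\ \re w<15/8\}.
\]
In $\Omega$, the right side of (\ref{quad}) is holomorphic and nonzero, and $\im\xi$ is bounded. We claim that $\im\xi\ge S_*$ on the boundary, except on $[0,1]$. The residues of (\ref{quad}) give $\im\xi=3\pi/2$ on the negative axis and at infinity, and $\im\xi>8.05$ on $(1,15/8)$. On the vertical side, we have $|Q|<3.7$, $|w(1-w)|>1.6$ and $|R|>2.2\im w$. Thus $\xi$ varies there by less than $4.4$, and $\im\xi>3.6$.

On the upper side, $w=\alpha+\ii\omega_*$, the derivative $\dd\xi/\dd\alpha$ is a positive multiple of $(\alpha-\alpha_*)e^{\ii\phi}$. Here $\phi=\phi_1+\phi_2+\phi_3+\phi_4$, with
\begin{gather*}
\phi_1=\arg\frac{w-\bar w_*}{w}=\arctan\frac{\omega_*(\alpha+\alpha_*)}{\alpha(\alpha-\alpha_*)+2\omega_*^2},\qquad
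\phi_2=\arg\frac{w_Q-w}{1-w},\\
\phi_3=-\tfrac12\arg(\tfrac{15}8-w)-\tfrac12\arg(w_P-w),\\
\phi_4=-\frac12\arctan\frac{2\omega_*\alpha}{\alpha^2+1.750}-\frac12\arctan\frac{2\omega_*(\alpha+0.235)}{(\alpha+0.235)^2+0.986},
\end{gather*}
the constants in $\phi_4$ being rounded. The angles $\phi_2$ and $\phi_3$ are positive and increasing, and $|\phi_4|<0.65$. For $\alpha\le-1/2$, cross-multiplication shows that both fractions in $\phi_4$ are more negative than the one in $\phi_1$, so that $\phi_1+\phi_4>0$. On $[-1/2,1/8]$ all four angles are monotonic. This gives the lower bounds
\[
\begin{array}{c|rrrr}
\alpha&\phi_1&\phi_2&\phi_3&\phi_4\\ \hline
{[-1/2,-1/10]}&-0.32&\ 0.28&\ 0.21&\ {-0.07}\\
{[-1/10,1/8]}&-0.13&0.39&0.24&-0.32\\
{[1/8,15/8]}&0&0.49&0.27&-0.65
\end{array}
\]
and each row has a positive sum. Similarly, $\phi<0+0.44+0.27+0.65$ for $\alpha<0$, and $\phi<0.3+1.75+0.84+0$ for $\alpha\ge0$. Hence $0<\phi<\pi$, and $\im\xi$ is smallest at $w_*$. This proves the claim.

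Now continue $w(\xi)$ upwards along a vertical line. It enters $\Omega$. As long as $\im\xi<S_*$, the claim prevents it from approaching infinity or the boundary outside $[0,1]$. Nor can it return to $(0,1)$, where $\im\xi=0$, or approach $0$ or $1$, where $\re\xi$ is infinite. Since $A^2$ has no zero or pole in $\Omega$, the front is holomorphic for $|\im\xi|<S_*$. Conversely, the subset of $\Omega$ where $\im\xi<S_*$ accumulates at the saddle point $w_*$. By the minimum principle, each of its components borders on $(0,1)$, so that $w(\xi(w))=w$ throughout this subset. Therefore $w'(\xi)$ is unbounded near $\xi_*$, and
\begin{equation}
S_{11}=S_*\approx3.44 .
\label{S11}
\end{equation}

We now turn to the [10] front, for which we have no quadrature. Instead, we use the fact that it minimizes $\int(2w'^2+A'^2+W)\,\dd\xi$ among all real paths from $(0,0)$ to $(1,1)$. To see that such a minimizer exists, note that
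\begin{equation}
\min_AW=\begin{cases}\frac12w^2+\frac1{10}w^4&\text{if }1-3w+\frac45w^2\ge0,\\[2pt]
\frac1{12}(1-w)^2(20w-5-2w^2)&\text{otherwise.}\end{cases}
\label{minW}
\end{equation}
Thus $W\ge0$, with zeros only at $(0,0)$ and $(1,\pm1)$. The energy does not increase if we take absolute values and then truncate $w$ at $15/8$. In the remaining region $W_{wA}\le0$. Replacing two paths by their componentwise minimum and maximum therefore does not increase their total energy. In particular, both amplitudes may be truncated at $1$, and the standard two-well argument \cite{Alikakos} provides a minimizer in $[0,1]^2$.

The minimum of this path and one of its translates is again a minimizer, hence analytic. So no component crosses its translates, and the path is monotonic. It is the front in question, because monotonic fronts between stable states of a cooperative system are unique up to translation \cite{Volpert}. By the maximum principle, $(w',A')$ is positive and spans the kernel of the linearization of (\ref{ODE}).

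Let $E=\int W\,\dd\xi=\int(2w'^2+A'^2)\,\dd\xi$ along the front, and let $\|\cdot\|$ denote the norm of $L^2(\mathbb R)$. Every real path $\ve p=(p_1,p_2)$ with the same end points satisfies
\begin{equation}
\left(2\|p_1'\|^2+\|p_2'\|^2\right)\int W(\ve p)\ge E^2,\qquad
\|p_1'\|^2\int W(\ve p)\ge\mu^2,
\label{two}
\end{equation}
where $\mu=\int_0^1(\min_AW)^{1/2}\dd w$. The first inequality expresses minimality with respect to all dilations of $\ve p$. The second is the Cauchy--Schwarz inequality. The two pieces of (\ref{minW}) contribute $0.04868$ and $0.13558$ to $\mu$. To bound $E$, we take
\[
\ve p=(m-\tfrac13d,\ m+\tfrac23d),\qquad m'=m(1-m),\qquad d=\tfrac1{10}m(1-m)(9m-5).
\]
The two factors in the first inequality are then integrals of polynomials in $m$, and are smaller than $0.50328$ and $0.24103$. Applying also the second inequality to the front itself, we have
\begin{equation}
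\mu>0.1842,\qquad E<\bar E=0.3483,\qquad b:=\|w'\|^2\ge\mu^2/E>0.097 .
\label{data}
\end{equation}
No further information on the real profile will be needed.

On a line $\im\xi=\eta$ with $0\le\eta<S_{10}$, write $(w,A)=\ve p+\ii\ve v$ and define
\[
K=2\|v_1'\|^2+\|v_2'\|^2,\qquad J=\tfrac25\|v_1\|^2+\|v_2\|^2,\qquad \Pi=\int W(\ve p).
\]
By Cauchy's theorem, the integrals of $w'^2$, $A'^2$ and $W$ along the line do not depend on $\eta$. In particular,
\begin{equation}
\|p_1'\|^2=\|v_1'\|^2+b,\qquad 2\|p_1'\|^2+\|p_2'\|^2=K+E .
\label{cauchy}
\end{equation}
Let $W_4=\frac1{10}w^4+\frac45w^2A^2+\frac35A^4$ be the quartic part of $W$. Taylor's formula gives exactly
\begin{align*}
\re W(\ve p+\ii\ve v)&=W(\ve p)-\tfrac12D^2W(\ve p)[\ve v,\ve v]+W_4(\ve v),\\
\ve v\cdot\im\nabla W(\ve p+\ii\ve v)&=D^2W(\ve p)[\ve v,\ve v]-4W_4(\ve v).
\end{align*}
The first line integrates to $E$. By (\ref{ODE}), the second integrates to $-2K$. Eliminating the Hessian, we obtain
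\begin{equation}
K+\Pi=E+\int W_4(\ve v).
\label{identity}
\end{equation}
In this identity, the unknown real part $\ve p$ appears only through $\Pi$, which is bounded below by (\ref{two}).

To bound the right side, let $\theta=(2/5)^{3/4}2^{1/4}$. A discriminant calculation shows that $W_4(\ve v)\le\sqrt{3/8}\,(\theta v_1^2+v_2^2)^2$. We combine Minkowski's inequality with the sharp inequality $\int f^4\le\|f\|^3\|f'\|/\sqrt3$ of Sz.-Nagy \cite{Nagy}, and then apply H\"older's inequality to the sum of two terms:
\[
\int W_4(\ve v)\le\frac1{\sqrt8}\left(\theta\|v_1\|^{3/2}\|v_1'\|^{1/2}+\|v_2\|^{3/2}\|v_2'\|^{1/2}\right)^2\le\rho\sqrt K,\qquad \rho=\sqrt{J^3/8}.
\]
Since $\Pi\ge E^2/(K+E)$, Eq.~(\ref{identity}) implies
\begin{equation}
\Pi\le\bar E+\rho\sqrt K-K,\qquad K\le\bar K(J),
\label{bounds}
\end{equation}
where $\bar K$ solves $\bar K=\frac12J(\bar K+\bar E)^{2/3}$. In terms of $\kappa=\bar K/J$, this equation reads $J=\sqrt{8\kappa}-\bar E/\kappa$, so $\kappa$ is a convex function of $J$. Comparison with a chord gives
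\begin{equation}
\bar K\le0.248J+0.15J^2<0.23\qquad\text{for }J\le0.65 .
\label{chord}
\end{equation}

If $J$ stayed bounded as $\eta\to S_{10}<\infty$, then so would $K$ and $\Pi$. The functions $\ve v$ and $\ve p$ would be uniformly bounded, the latter because $W$ grows at infinity. By (\ref{ODE}), their derivatives would be bounded too, and the front would extend to a wider strip. It is therefore enough to bound the height at which $J$ can diverge.

Because $\ve v$ is harmonic, $\dd^2\|v_j\|^2/\dd\eta^2=2\|p_j'\|^2+2\|v_j'\|^2$. Using dots for $\dd/\dd\eta$, we have $J(0)=\dot J(0)=0$ and, by (\ref{cauchy}),
\[
0<\ddot J=4K+2E-3.2b-6.4\|v_1'\|^2=4K+2E+3.2b-6.4\|p_1'\|^2 .
\]
Let $c=0.217<6.4\mu^2$. By (\ref{two}), $6.4\|p_1'\|^2\ge c/\Pi\ge2\sqrt{ct}-t\Pi$ for every $t>0$. With (\ref{bounds}), we arrive at the two inequalities
\begin{align}
\ddot J&\le4\bar K+2\bar E-3.2b,\label{I}\\
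\ddot J&\le(4-t)K+t\rho\sqrt K+(t+2)\bar E-2\sqrt{ct}+3.2b .\label{II}
\end{align}
For $J\le0.1$, we use (\ref{I}). For $0.1<J\le0.65$, we use (\ref{II}) with $t=c(\bar K+\bar E)^2/\bar E^4$. By (\ref{chord}), $c(\bar K+\bar E)(\bar K+2\bar E)<8\bar E^4$, so the right side increases with $K$ up to $\bar K$. There it equals $4\bar K+2\bar E+3.2b-c(\bar K+\bar E)/\bar E^2$. For larger $J$, we bound the first two terms of (\ref{II}) by $t^2J^3/[32(t-4)]$, with $t=5.5$ up to $J=1.25$ and $t=7$ beyond. Setting $e=3.2(b-0.097)$, we obtain
\begin{equation}
\ddot J\le\Psi_b(J)=\begin{cases}
0.387-e+0.992J+0.6J^2,&0\le J\le0.1,\\
0.384+e+0.549J+0.332J^2,&0.1<J\le0.65,\\
0.738+e+0.631J^3,&0.65<J\le1.25,\\
0.981+e+0.511J^3,&J>1.25 .
\end{cases}
\end{equation}
Consequently, $\dot J^2\le G_b(J):=2\int_0^J\Psi_b$, and $S_{10}\ge\int_0^\infty G_b^{-1/2}\dd J$.

We bound this integral from below in three pieces. On $[0,0.1]$, Jensen's inequality in the variable $\sqrt J$ gives the lower bound $2\sqrt{0.1}\,(0.80787-2e)^{-1/2}$. Elsewhere, we use the fact that a positive convex function $g$ satisfies
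\[
\int_{z_0}^{z_1}g^{-1/2}\,\dd z\ge\frac{2(z_1-z_0)}{\sqrt{g(z_0)}+\sqrt{g(z_1)}} .
\]
We apply it to $G_b$ on $[0.1,1.25]$ and, after the substitution $z=1/J$, to $z^4G_b(1/z)$ on $[0,0.8]$. The nodes, and the values at $b=0.097$ rounded upwards, are
\begin{gather*}
\begin{array}{c|cccccccc}
J&0.1&0.2&0.3&0.45&0.65&0.8&1&1.25\\ \hline
\sqrt{G_b}&\ 0.2962\ &\ 0.4273\ &\ 0.5395\ &\ 0.6944\ &\ 0.8929\ &\ 1.0448\ &\ 1.2542\ &\ 1.5482
\end{array}\\[4pt]
\begin{array}{c|ccccc}
z&0&0.2&0.4&0.6&0.8\\ \hline
z^2\sqrt{G_b}&\ 0.5055\ &\ 0.5198\ &\ 0.6031\ &\ 0.7690\ &\ 0.9909
\end{array}
\end{gather*}
Let $\tau(b)$ be the sum of the three bounds. It is a convex function of $b$, since $G_b$ is affine in $b$. Evaluating it at two points, we find
\[
\tau(0.097)\approx0.704+1.486+1.265=3.455,\qquad \tau(0.087)\approx0.677+1.500+1.272=3.449 .
\]
By convexity, $\tau$ increases for $b\ge0.097$. In view of (\ref{data}),
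\begin{equation}
S_{10}\ge\tau(0.097)>3.45>S_{11}.
\label{S10}
\end{equation}
This completes the proof of (\ref{main}), which is the central result of this Letter.

We next connect these exponents with the full equation (\ref{steady}). Following an idea used for rapidly forced separatrices \cite{HMS}, we let the position of the front be complex. Fix one of the two orientations and a number $0<S'<S$, and put $\xi=\eps\Delta k\,x+\zeta$ with $|\im\zeta|\le S'$. All functions are even in $y$ and have the period of the hexagons in $y$. All estimates are uniform in $\zeta$.

A stationary front selects the wavelength of the hexagons \cite{Lloyd08}, so we stretch $x$ and replace $\nabla^2$ by $(1+\eps\beta)^2\partial_x^2+\partial_y^2$. Since $D^2W(1,1)$ is invertible, Lyapunov--Schmidt reduction provides a lattice-periodic solution $H$ of (\ref{steady}), even in $x$ and $y$. It is holomorphic in $(\nu,\beta)$ in a fixed neighborhood of $(1,0)$, and its Fourier coefficients off the unit circle are $O(\eps^2)$. At $(1,0)$, it equals $H_0+O(\eps^2)$, where $H_0=2\sum_j\cos\ve k_j\cdot\ve x$. We seek a front of the form
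\begin{equation}
U=2\sum_jA_j(\xi)\cos\ve k_j\cdot\ve x+A(\xi)(H-H_0)+V,\qquad
\eps\int VA'(\xi)\sum_{j=2,3}\cos\ve k_j\cdot\ve x\,\dd x\,\dd y=0,
\label{ansatz}
\end{equation}
with unknowns $(V,\nu,\beta)$. Let
\[
M=1+\eps^{-2}(1+\nabla^2)^2,\qquad \varpi=\cosh(\delta\re\xi),\qquad
\|V\|_\pm^2=\eps\int|M^{\pm1/2}(\varpi V)|^2\,\dd x\,\dd y,
\]
where $M$ contains the unstretched Laplacian and $\delta>0$ is small and fixed. We measure $V$ in the norm $\|\cdot\|_+$ and the residual of (\ref{steady}) in the norm $\|\cdot\|_-$.

At $(V,\nu,\beta)=(0,1,0)$, the residual is a rapidly convergent sum of terms $r_{\ve q}(\xi)e^{\ii\ve q\cdot\ve x}$, with $\ve q$ in the reciprocal lattice and $r_{\ve q}$ smooth and exponentially decaying. If $|\ve q|=1$, then $r_{\ve q}=O(\eps)$ by (\ref{ODE}). Otherwise $r_{\ve q}=O(1)$, but $M^{-1/2}$ supplies a factor $\eps$. The residual is thus $O(\eps)$. Moreover, the symbol of $M^{-1}$, integrated over $k_x$ and summed over the allowed $k_y$, is $O(\eps^{1/2})$. This gives $\sup|V|\le C\eps^{-1/4}\|V\|_+$. The second derivatives of the residual are therefore $O(\eps^{-1/4})$ in a ball of radius $O(\eps)$. The contraction mapping theorem will give a unique solution in that ball, provided that the linearized problem has a uniformly bounded inverse.

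To verify this, we first reduce the linearized problem to the envelopes. Only finitely many allowed wave vectors lie on the unit circle: the $\pm\ve k_j$ and, for [11], also $(\pm1,0)$. Conjugate the linearized operator by $\varpi$ and multiply it by $M^{-1/2}$ on both sides. The result is the identity plus a sum of products of bounded Fourier multipliers and functions $r(\xi)e^{\ii\ve q\cdot\ve x}$. Each product contains $M^{-1/2}$ or $\partial_xM^{-1/2}$, whose symbols are $O(\eps^{1/2})$ at distances larger than $\eps^{1/4}$ from those wave vectors. Smooth Fourier cutoffs on that scale commute with $r(\xi)$ up to $O(\eps^{3/4})$. Inside the cutoff around $\ve k_j$, the operator $\eps^{-1}(1+\nabla^2)$ acts as $\ii l_j\partial_\xi+\eps\Delta k^2\partial_\xi^2$, and the second term is relatively $O(\eps^{1/4})$ unless $l_j=0$. Up to an error that vanishes in operator norm, we are left with the linearization of (\ref{GL}), continued in $\xi$. For [11], there is in addition a term $9\eps^2\partial_\xi^4$ acting on the first amplitude, and the modes $(\pm1,0)$ are governed by the uncoupled operator $-12\partial_\xi^2+1+\frac45\sum_jA_j^2$.

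The fourth derivative can be removed as follows. It occurs in the combination $9\eps^2\partial_\xi^4+W_{ww}$, where, along the front,
\[
W_{ww}=\frac45\left[(w-\alpha_*)^2+\omega_*^2\right]\frac{w_Q-w}{15/8-w}.
\]
We showed above that $|\im w|<\omega_*$ and $\re w<15/8$ in the strip. The bracket and the last fraction thus have positive real parts, and $W_{ww}$ stays in a compact subset of $\mathbb C\setminus(-\infty,0]$. Hence $|\sigma^4+W_{ww}|\ge C^{-1}(1+\sigma^4)$ for real $\sigma$. An operator that is elliptic in this semiclassical sense is uniformly invertible for small $\eps$ \cite{Zworski}. By the resolvent identity, its inverse tends to $1/W_{ww}$ in norm from $H^1$ to $L^2$. After elimination of the first amplitude, the problem therefore converges in norm to the one without the fourth derivative.

What remains is a system of ordinary differential equations on the line $\im\xi=\im\zeta$. Its limits at $\pm\infty$ are hyperbolic, apart from one double zero exponent at $+\infty$, due to translation of the hexagons. In the weighted space it is Fredholm with index $-1$ \cite{Palmer}. With two parameters and one side condition the index is zero, so we only have to show that the kernel is trivial. The coefficients are holomorphic in the strip. Any kernel element therefore continues to the real axis, keeps its decay by Gronwall's inequality, and keeps the side condition by Cauchy's theorem.

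On the real axis, the operator for the modes $(\pm1,0)$ is positive. Let $f_j\pm\ii g_j$ be the envelopes of $V$ at $\pm\ve k_j$. The $f_j$ are coupled to the variation $\hat\nu$ of $\nu$. Multiplying their equations by $A_j'$, summing and integrating gives $3\hat\nu\int(A_1A_2A_3)'=0$. Thus $\hat\nu=0$, and $(f_j)$ is a multiple of $(A_j')$, which the side condition sets to zero. The $g_j$ are coupled to $\beta$. In terms of the phases $\varphi_j=g_j/A_j+\beta l_j\xi/(2\Delta k^2)$, their equations read
\[
l_j^2(A_j^2\varphi_j')'=3A_1A_2A_3(\varphi_1+\varphi_2+\varphi_3).
\]
Since $\sum l_j=0$, the quantity $\sum l_j^3A_j^2\varphi_j'$ is constant. Its limits at $-\infty$ and $+\infty$ are $0$ and $\beta\sum l_j^4/(2\Delta k^2)$, so $\beta=0$. Now multiply by $\bar\varphi_j$, sum and integrate. There are no boundary terms, because $A_j>0$ and $A_j''\le CA_j$ imply that $A_j'/A_j$ is bounded. We find $l_j\varphi_j'=0$ and $\sum\varphi_j=0$, and decay at $+\infty$ forces $g_j=0$. The kernel is trivial. The inverse is continuous in $\im\zeta$, hence uniformly bounded.

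We have thus constructed a solution with $\|V\|_++|\nu-1|+|\beta|=O(\eps)$ for every $\zeta$ in the strip. By local uniqueness, it is holomorphic in $\zeta$ and real for real $\zeta$. Translation by $2\pi/\Delta k$ in $x$ and by half a period in $y$ preserves the hexagons and shifts $\xi$ by $2\pi\eps$. Hence $\nu(\zeta+2\pi\eps)=\nu(\zeta)$. Shifting the contour of integration shows that, for $n\ne0$, the $n$th Fourier coefficient of $\nu$ is $O(\eps e^{-|n|S'/\eps})$. We conclude as follows.

\emph{For each of the two orientations and all sufficiently small $\eps$, Eq.~(\ref{SH}) has an analytic family of stationary fronts between $u=0$ and hexagons. The family is parametrized by the front position $\zeta$, is locally unique in the class (\ref{ansatz}), and closes up after one lattice translation. For every $S'<S$, its pinning range $\delta\nu=\max_\zeta\nu-\min_\zeta\nu$ is $O(e^{-S'/\eps})$. In particular,}
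\begin{equation}
\delta\nu_{10}\le Ce^{-3.45/\eps},\qquad \delta\nu_{11}\le Ce^{-3.43/\eps}.
\label{upper}
\end{equation}

One may ask whether the branch point $\xi_*$ is an artifact of treating $w$ algebraically. The question matters, because the singularity at which $w\to-\infty$ lies higher, at $\im\xi=3\pi/2$. Let us therefore restore the fourth derivative, as is done for walls between orthogonal rolls \cite{Buffoni}:
\begin{equation}
9\eps^2w''''+W_w=0,\qquad 18A''=W_A .
\label{reg}
\end{equation}
Take any solutions of (\ref{reg}) that converge on the real axis to the [11] front as $\eps\to0$. Suppose that they were holomorphic in a fixed disk of center $\re\xi_*$ and radius $r_0>S_{11}$. The gradient of $W_4$ vanishes only at the origin of $\mathbb C^2$, so (\ref{reg}) implies
\[
|w|^2+|A|^2\le C\left(1+|w''''/w|+|A''/A|\right).
\]
Let $T(r)$ be the mean of $\ln^+|w|+\ln^+|A|$ on the concentric circle of radius $r$. For $r_0/2<r<r'<r_0$, Nevanlinna's lemma on the logarithmic derivative \cite{Yang} bounds the means of $\ln^+|w''''/w|$ and $\ln^+|A''/A|$ by $C[1+\ln^+T(r')+\ln^+(r'-r)^{-1}]$. The constant is independent of $\eps$, because $w$ and $A$ stay away from zero at the center. It follows that $T(r)\le\frac12T(r')+C/(r'-r)$. Iteration, with gaps $r'-r$ decreasing in the ratio $3/4$, bounds $T(r)$ uniformly in $\eps$ for each $r<r_0$. The solutions are then locally bounded. By Montel's theorem, the [11] front would be holomorphic at $\xi_*$, which is false. Hence the regularized fronts keep a singularity at height at most $S_{11}+o(1)$. Since (\ref{reg}) is a regular polynomial system, their amplitude is unbounded there.

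The last step is formal. Singularities of unbounded amplitude are those that generate the pinning force in \cite{KC13}. Provided that the prefactor does not vanish, as is also assumed there, (\ref{law}) and (\ref{S11}) give
\begin{equation}
\eps\ln\delta\nu_{11}\to-S_{11}\approx-3.44,\qquad\text{and then}\qquad \delta\nu_{10}/\delta\nu_{11}\to0
\label{formal}
\end{equation}
by (\ref{upper}). Close enough to onset, the [11] front should thus be pinned more strongly than the [10] front, although its $\Delta k$ is larger. The reason is that one of its three modes has no stiffness across the front at leading order. That mode follows the other two through a cubic equation, two roots of which collide at $\im X_0=S_{11}/\sqrt3\approx1.99$. This is less than half of $\pi/\lambda$.

Numerical studies at finite amplitude find that the [10] range is the wider one \cite{KC13,Lloyd08,Lloyd21}. They do not contradict the limit (\ref{formal}), which should be approached very slowly. Indeed, near $\xi_*$ the fourth derivative in (\ref{reg}) balances terms in $(w-w_*)^2$ and $\xi-\xi_*$ when $w-w_*=O(\eps^{2/9})$ and $\xi-\xi_*=O(\eps^{4/9})$. This suggests a correction of order $\eps^{4/9}$ to the effective [11] exponent, which is far from small wherever the pinning range can be measured. We have not determined this correction, the value of $\eps$ at which the two ranges would cross, or the exponents of the other orientations. The present results show that such exponents cannot be ranked by $\Delta k$ alone.

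\end{document}
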